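# A short proof of Borg's theorem on cross-intersecting integer sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borg determined the maximum product of the sizes of two cross-intersecting families of partial integer sequences, together with the extremal pairs. We prove his theorem by one elementary induction, which yields the bound and the equality cases together. No compression is used, and the families are never modified. The same induction proves Borg's theorem on weighted sets.

## 1. Introduction

Two sequences $x,y$ of non-negative integers *meet* if $x_i=y_i\neq0$ for some $i$. Families $A,B$ are *cross-intersecting* if every $x\in A$ meets every $y\in B$.

For positive integers $c=(c_1,\dots,c_m)$, let $P(c,r)$ be the set of sequences $(x_1,\dots,x_m)$ with $0\le x_i\le c_i$ and exactly $r$ non-zero entries. Write $e_k$ for the $k$th elementary symmetric polynomial, with $e_0=1$ and $e_{-1}=0$.

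**Theorem 1** (Borg [1, Theorems 1.1 and 1.2]). *Let $c_1\le\dots\le c_m$ and $d_1\le\dots\le d_n$ be positive integers, and let $1\le r\le m$ and $1\le s\le n$. Suppose that either*

*(i) $c_1,d_1\ge3$, or*

*(ii) $c=d$ and $r=s=m=n$.*

*If $A\subseteq P(c,r)$ and $B\subseteq P(d,s)$ are cross-intersecting, then*
$$|A||B|\le e_{r-1}(c_2,\dots,c_m)\,e_{s-1}(d_2,\dots,d_n).$$
*The families of all sequences with first entry $1$ attain the bound. Unless $c_1=2$, equality holds if and only if*
$$A=\{x\in P(c,r):x_i=j\},\qquad B=\{y\in P(d,s):y_i=j\}$$
*for some $i\le\min(m,n)$ and $1\le j\le\min(c_i,d_i)$ such that $c_i=c_1$ if $r>1$, and $d_i=d_1$ if $s>1$.*

This statement corrects small slips in [1]. The second factor there has $c$ in place of $d$, and the condition $j\le d_i$ is omitted. Also, $c_i=c_1$ and $d_i=d_1$ are required there even when $r=1$ or $s=1$. That misses extremal pairs such as $A=B=\{(0,1)\}$ for $c=d=(3,4)$.

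### Previous proofs

Borg's proof [1] first compresses symbols, reducing the problem to one about weighted sets. It then compresses coordinates and runs an induction, with an alteration argument to exclude pairs of sets that meet only in the last element. Both compressions must be undone to identify the extremal pairs. His extension to cross-$t$-intersecting families [2] also uses compression and alteration; see [3] for a further weighted theorem. I know of no earlier proof of all of case (i) by another route.

Other methods cover special cases. Moon [4] proved case (ii) for $c_1=\dots=c_n\ge3$ by slicing along a coordinate. Pach and Tardos [5] extended her argument to all of case (ii), independently of Borg. Suda, Tanaka and Tokushige [6] and Wu and Feng [7] proved related inequalities for pairs of product measures. For $r<m$, however, the uniform measure on $P(c,r)$ is not a product measure.

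### What is new

We give a direct, self-contained proof of the whole theorem. It needs neither compression, no alteration argument and no reduction to sets.

The slicing idea is Moon's. From Pach and Tardos [5, Lemmas 2 and 9] we take the observation that slicing fails only at a coordinate dominated by one symbol, and that a large family cannot have two such coordinates. In their setting, all slices of both ambient spaces are copies of a single box. Here the two spaces differ, and their slices have different sizes and may be empty.

We handle this by comparing each slice with the corresponding slice of one fixed star. The single hypothesis $(*)$ below then passes to all slices, and the inductive step reduces to the quadratic inequality (5). The resulting Theorem 2 contains both Theorem 1(i) and Borg's weighted theorem.

## 2. The induction

Let $\Omega=\{0,1,\dots,N\}$, and let $n,N\ge1$. A *star at coordinate $i$* is a set
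$$S_{i,j}=\{x\in\Omega^n:x_i=j\}\qquad\text{with } j\ne0.$$
Put $S=S_{1,1}$. A *subcube* of $\Omega^n$ is obtained by fixing the values of some coordinates, possibly none. The other coordinates are *free*.

For $w:\Omega^n\to[0,\infty)$, write $w(E)=\sum_{x\in E}w(x)$. Call $w$ *admissible* if
$$w(C\cap R)\le w(C\cap S_{f,1})\le\tfrac13\,w(C)\tag{$*$}$$
whenever $C$ is a subcube, $f$ is its first free coordinate, and $R$ is a star at a free coordinate. In words: in every subcube, the first star is a heaviest star and carries at most a third of the weight.

The restriction of an admissible weight to a slice $\{x:x_i=j\}$ is an admissible weight on $\Omega^{n-1}$. Moreover, two distinct stars are disjoint or lie at different coordinates, so by $(*)$ their intersection has weight at most $w(S)/3$. Hence:

> **(U)** If $w(E)=w(S)>0$, then $E$ lies in at most one star.

**Theorem 2.** *Let $g,h$ be admissible weights on $\Omega^n$. Let $A,B\subseteq\Omega^n$ be non-empty and cross-intersecting, with $g>0$ on $A$ and $h>0$ on $B$. Then*
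$$g(A)h(B)\le g(S)h(S).$$
*Equality holds if and only if $A\cup B$ lies in a star, $g(A)=g(S)$ and $h(B)=h(S)$.*

**Proof.** Assume $g(A)h(B)\ge g(S)h(S)$. Since no star outweighs $S$, it suffices to show that $A\cup B$ lies in a star. We use induction on $n$. For $n=1$ this is immediate from cross-intersection, so let $n\ge2$. By symmetry, assume $g(A)\ge g(S)$.

**Step 1: choose a coordinate.** Let $R$ be a star maximising $g(A\cap R)$, and let $i$ be any coordinate other than that of $R$. Put $T=S_{f,1}$, where $f$ is the first coordinate other than $i$. For $E\subseteq\Omega^n$ and $j\in\Omega$, write $E_j=\{x\in E:x_i=j\}$. Thus $T_j$ is the first star of the slice $\{x:x_i=j\}$.

If $g(T)=0$, then by $(*)$ every star at a coordinate other than $i$ has $g$-weight zero. The members of $A$ then vanish outside coordinate $i$, so cross-intersection puts $A\cup B$ in a star. The same holds if $h(T)=0$. We may therefore define four probability vectors on $\Omega$:
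$$a_j=\frac{g(A_j)}{g(A)},\qquad b_j=\frac{h(B_j)}{h(B)},\qquad p_j=\frac{g(T_j)}{g(T)},\qquad q_j=\frac{h(T_j)}{h(T)}.$$
They satisfy
$$p_j\le\tfrac13,\qquad q_j\le\tfrac13,\qquad a_j\le\tfrac12(1+p_j)\qquad\text{for } j\ne0.\tag{1}$$
The first two bounds are $(*)$ in the subcube $T$. The third follows from $g(A\cap R)\ge g(A_j)$ and inclusion–exclusion:
$$2g(A_j)-g(A)\le g(A_j\cap R)\le g(R_j)\le g(T_j)=p_j\,g(T)\le p_j\,g(A).$$

**Step 2: apply induction.** Call symbols $j,k$ *compatible* unless $j=k\ne0$. For compatible $j,k$, the families $A_j,B_k$ remain cross-intersecting when coordinate $i$ is deleted. So $g(A_j)h(B_k)\le g(T_j)h(T_k)$, by induction if both are non-empty and trivially otherwise. Since $g(A)h(B)\ge g(T)h(T)$, we obtain
$$a_jb_k\le p_jq_k\qquad\text{for compatible } j,k.\tag{2}$$
If both sides of (2) are equal and positive, then the inductive bound is attained, and so
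$$A_j\cup B_k\text{ lies in a star not at coordinate } i,\qquad g(A_j)=g(T_j),\qquad h(B_k)=h(T_k).\tag{3}$$

**Step 3: show that $a=p$ and $b=q$.** Summing (2) over all $k$ with $j=0$ gives $a_0\le p_0$. Suppose that $a_j>p_j$ for some $j\ne0$. Summing (2) over the pairs $(j,k)$ with $k\ne j$, and then over the pairs $(k,j)$ with $k\ne j$, gives
$$a_j(1-b_j)\le p_j(1-q_j),\qquad (1-a_j)b_j\le(1-p_j)q_j.\tag{4}$$
Multiply the first inequality by $1-a_j$ and the second by $a_j$, and add. This eliminates $b_j$, and the result factors as
$$(a_j-p_j)(1-q_j-a_j)\le0.\tag{5}$$
Together with (1), this gives
$$\tfrac23\le1-q_j\le a_j\le\tfrac12(1+p_j)\le\tfrac23.$$
So $a_j=\frac23$ and $p_j=q_j=\frac13$, and then (4) forces $b_j=\frac23$. Both sides of the first inequality in (4) now equal $\frac29$, so $a_jb_k=p_jq_k>0$ for some $k\ne j$. By (3), $a_j=g(T_j)/g(A)\le p_j$, a contradiction.

Thus $a_j\le p_j$ for all $j$, and hence $a=p$. By (1), every $k$ is compatible with some $j$ for which $p_j>0$. Then (2) gives $b_k\le q_k$, and hence $b=q$.

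**Step 4: find the star.** Now (2) is always an equality, so (3) holds for all compatible $j,k$ with $A_j,B_k$ non-empty. Since $b=q$, each non-zero symbol has $b$-mass at most $\frac13$. So any two symbols are both compatible with some $k$ for which $B_k\ne\emptyset$. The same holds with $A$ in place of $B$.

By (3), and by (U) applied in the slices, each non-empty $A_j$ or $B_k$ lies in exactly one star not at coordinate $i$. This star is the same for $A_j$ and $B_k$ when $j,k$ are compatible. Any two non-empty slices of $A$ share their star with a common slice of $B$, so all of $A$ lies in one star. Every non-empty slice of $B$ shares its star with a slice of $A$, so $B$ lies in that star too. ∎

## 3. Proof of Theorem 1

**Case (i).** Pad all sequences with zeros to length $\max(m,n)$, and take $N=\max(c_m,d_n)$. Let $g$ and $h$ be the indicator functions of $P(c,r)$ and $P(d,s)$. We check that $g$ is admissible; the same argument applies to $h$.

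Let superscripts on $c$ denote deleted coordinates. If $i\le m$ and $1\le j\le c_i$, then $g(S_{i,j})=e_{r-1}(c^{(i)})$. All other stars have weight zero. For $1<i\le m$,
$$e_{r-1}(c^{(1)})-e_{r-1}(c^{(i)})=(c_i-c_1)\,e_{r-2}(c^{(1,i)})\ge0,\tag{6}$$
with equality exactly when $c_i=c_1$ or $r=1$. So $S$ is a heaviest star. It carries at most a third of the weight, because $S_{1,1},S_{1,2},S_{1,3}$ are disjoint and equally heavy. This is $(*)$ for the whole cube.

Now let $C$ be any subcube. If every star at a free coordinate has weight zero within $C$, then $(*)$ is trivial. Otherwise, deleting the fixed and padded coordinates identifies $C\cap P(c,r)$ with some $P(c',r')$, where $c'$ is a subsequence of $c$ and $r'\ge1$. The preceding paragraph applies to $P(c',r')$, so $g$ is admissible.

The claimed bound is $g(S)h(S)>0$, so we may assume that $A$ and $B$ are non-empty. Theorem 2 gives the bound. It also shows that equality holds exactly when
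$$A=P(c,r)\cap S_{i,j},\qquad B=P(d,s)\cap S_{i,j}$$
for a star $S_{i,j}$ that is heaviest for both $g$ and $h$. By (6), these are the pairs listed in Theorem 1.

**Case (ii).** Put $P=P(c,n)$, so that the bound is $(|P|/c_1)^2$. If $c_1\ge3$, case (i) applies. If $c_1=1$, the bound is trivial and is attained only by $A=B=P$, as claimed.

If $c_1=2$, we use the same observation as [1, 5]. Adding $1$ cyclically in every coordinate is a permutation of $P$ that sends each sequence to one it does not meet. It therefore maps $A$ into $P\setminus B$. Hence $|A|+|B|\le|P|$, and $|A||B|\le(|P|/2)^2$. ∎

## 4. The other theorems of Borg's paper

**Weighted sets** [1, Theorem 3.1]. Let $\mathcal G,\mathcal H$ be families of subsets of $\{1,\dots,n\}$. Suppose each is closed under deleting an element, and under replacing an element by a smaller one not in the set. Let $g,h$ be positive weights on them such that a deletion at least doubles the weight and a replacement never decreases it. Write $\mathcal G(i)$ for the family of members of $\mathcal G$ containing $i$.

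Borg's theorem says that cross-intersecting $\mathcal A\subseteq\mathcal G$ and $\mathcal B\subseteq\mathcal H$ satisfy
$$g(\mathcal A)h(\mathcal B)\le g(\mathcal G(1))\,h(\mathcal H(1)).$$
When the right side is positive, equality holds exactly when $\mathcal A=\mathcal G(i)$ and $\mathcal B=\mathcal H(i)$ for some $i$ with $g(\mathcal G(i))=g(\mathcal G(1))$ and $h(\mathcal H(i))=h(\mathcal H(1))$.

This is a case of Theorem 2 with $\Omega=\{0,1\}$ and the weights extended by zero. Indeed, swapping coordinates $i$ and $f$ maps $C\cap S_{i,1}$ bijectively to $C\cap S_{f,1}$ without decreasing weights. Deleting $f$ maps $C\cap S_{f,1}$ bijectively to $C\setminus S_{f,1}$ and at least doubles weights. These facts give the two inequalities in $(*)$.

**Several families** [1, Theorem 1.3]. Suppose that every two of the families $A_1,\dots,A_k$ satisfy the hypotheses of Theorem 1. Let $\sigma_u$ be the number of sequences with first entry $1$ in the ambient set of $A_u$. Multiplying $|A_u||A_v|\le\sigma_u\sigma_v$ over all pairs $u<v$ gives
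$$\prod_u|A_u|\le\prod_u\sigma_u,$$
with equality exactly when every pair is extremal. If all alphabet sizes are at least $3$, then by (U) this means that the families are cut out by one common star, which is heaviest in every ambient set. In case (ii) with $c_1=1$, it means that every family equals $P$.
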